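\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath,fullpage}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eps}{\epsilon}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Option pricing in the small transaction cost limit\\ when other options are traded}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the leading correction to the Black-Scholes price for a seller with risk aversion $\gamma$ who hedges with several stocks and with other options, all subject to proportional transaction costs of size $\eps$. If the Greeks up to order $k$ can be matched, the correction has size $\eps(\gamma/\eps)^{1/(2^{k+1}-1)}$. The exponent $2/3$ of Whalley and Wilmott thus becomes $6/7$, $14/15,\dots$. The exact coefficient is given by $k$ nested eigenvalue problems with gradient constraints. The result covers fixed risk aversion as well as the large risk aversion regime of Barles, Soner and Hynd.
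\end{abstract}

\section{Introduction}

Barles and Soner \cite{BS} studied the seller of a European option in the model of Davis, Panas and Zariphopoulou \cite{DPZ}. They showed that if the transaction cost $\eps$ tends to $0$ and the risk aversion $\gamma$ grows like $\eps^{-2}$, the asking price converges to a solution of a nonlinear Black-Scholes equation. Hynd \cite{H} treated several stocks, where the nonlinearity is the eigenvalue of an elliptic equation with a gradient constraint. For fixed $\gamma$, the price exceeds the Black-Scholes price by an amount of order $\eps^{2/3}\gamma^{1/3}$. This was found by Whalley and Wilmott \cite{WW} and proved by Bichuch \cite{B}; see \cite{ST,PST,PR} for general utilities and several stocks.

In these results the covariance matrix of the traded assets is nonsingular. This excludes the common practice of hedging an option with other options on the same stocks. Such hedges have been analyzed without transaction costs by Gobet and Makhlouf \cite{GM} and by Armstrong and Ionescu \cite{AI}, and numerically with costs by Armstrong and Tatlow \cite{AT}. Here we determine the asymptotic price when options are traded. Both the order of the correction and the structure of the eigenvalue problem change.

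Let $\sigma$ be a nonsingular $n\times n$ matrix, put $d(p)=\diag(p_1,\dots,p_n)$, and let $\psi$ be the Black-Scholes price of the payoff $g$:
\begin{equation}\label{BSeq}
\psi_t+\tfrac12\tr\left(d(p)\sigma\sigma^td(p)D^2\psi\right)=0,\qquad \psi(T,\cdot)=g .
\end{equation}
Write $E_l$ for the Euclidean space of symmetric $l$-linear forms on $\R^n$. The \emph{Greek of order $l$} of a function $h(t,p)$ is the element of $E_l$ given by
$$
G_lh(v_1,\dots,v_l):=D^l_ph\,(d(p)\sigma v_1,\dots,d(p)\sigma v_l).
$$
Thus $G_1$ is delta and $G_2$ is gamma, both in cash units. The traded assets have prices $F=(F_1,\dots,F_d)$. The first $n$ are the stocks, $F_i=p_i$, and the others are options $f=(F_{n+1},\dots,F_d)$. Asset $i$ is bought at $(1+\eps\mu_i)F_i$ and sold at $(1-\eps\mu_i)F_i$, where the $\mu_i>0$ are fixed. Set $\langle p\rangle=\sum_i(p_i+1/p_i)$ and fix an integer $k\ge2$. Our first assumption is the following.

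\medskip
\noindent{\bf (A1)} Each $F_i$ is a positive smooth solution of the PDE in \eqref{BSeq} on $[0,T]\times(0,\infty)^n$, and each of its derivatives is bounded by a power of $\langle p\rangle$. At every point, the map $(\rho_2,\dots,\rho_k)\mapsto\sum_{l=2}^kG_lf\cdot\rho_l$ from $E_2\times\dots\times E_k$ to $\R^{d-n}$ is invertible.

\medskip
\noindent So a unique option portfolio $\theta(t,p)$ matches the Greeks of orders $2,\dots,k$. We call the first unmatched Greek $A$:
\begin{equation}\label{theta}
\theta\cdot G_lf=G_l\psi\quad(2\le l\le k),\qquad A:=G_{k+1}\psi-\theta\cdot G_{k+1}f .
\end{equation}
A smooth function is \emph{rapidly decreasing} if it and all its derivatives are $O(\langle p\rangle^{-M})$ for every $M$.

\medskip
\noindent{\bf (A2)} As a function of $\log p$, $g$ is smooth and bounded with all its derivatives. The portfolio $\theta$ is rapidly decreasing.

\medskip
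\noindent Examples are given in Remark \ref{examples}. The bid-ask spreads enter through the parallelotope
\begin{equation}\label{Kdef}
K(t,p):=\Big\{\rho\in E_1\times\dots\times E_k:\ \Big|\sum_{l=1}^kG_lF_i\cdot\rho_l\Big|<\mu_iF_i,\quad i=1,\dots,d\Big\}.
\end{equation}

We now describe the eigenvalue problems. Let $K\subset E_1\times\dots\times E_k$ be any bounded open convex set containing $0$. Let $K_l$ be its projection onto $E_l\times\dots\times E_k$, and let $K_{k+1}$ be a point. For $\rho_{>l}=(\rho_{l+1},\dots,\rho_k)\in K_{l+1}$, consider the slice
$$
\Omega=\Omega(\rho_{>l}):=\{\rho_l\in E_l:(\rho_l,\rho_{>l})\in K_l\}.
$$
We regard $A\in E_{l+1}$ as a linear map from $\R^n$ to $E_l$. Start with $\lambda_0(\rho,x)=\frac12|x|^2$. Given $\lambda_{l-1}$, the next eigenvalue $\lambda=\lambda_l(\rho_{>l},A)$ is associated with
\begin{equation}\label{cell}
Du\in\overline\Omega\ \text{ on }E_l,\qquad \lambda=\tfrac12\tr(AA^tD^2u)+\lambda_{l-1}(Du,\rho_{>l},x)\ \text{ where }Du\in\Omega .
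\end{equation}
The eigenvalue of one problem is the running cost of the next. We give \eqref{cell} a precise meaning by a min-max formula for the Legendre transform $v$ of $u$:
\begin{equation}\label{minmax}
\lambda_l(\rho_{>l},A):=\sup_{\Omega'}\ \inf_{v}\ \max_{\rho_l\in\Omega'}\Big\{\tfrac12\tr\big(A^t(D^2v)^{-1}A\big)+\lambda_{l-1}(\rho_l,\rho_{>l},Dv)\Big\}.
\end{equation}
Here $\Omega'$ ranges over the nonempty compact subsets of $\Omega$, and $v$ over the functions in $C^2(E_l)$ with $D^2v>0$. We write $\lambda_l(K;\cdot)$ to display the dependence on $K$, and set
$$
q_l:=\frac{2^{l+1}}{2^{l+1}-1}.
$$

\begin{thm}\label{eigthm}
The functions $\lambda_1,\dots,\lambda_k$ are finite and continuous. Each $\lambda_l$ is concave in $\rho_{>l}$, convex in $A$, positive for $A\ne0$, and nondecreasing in $K$. For $s,a>0$,
\begin{equation}\label{scaling}
\lambda_l(sK;s\rho_{>l},aA)=s^{2-q_l}a^{q_l}\lambda_l(K;\rho_{>l},A).
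\end{equation}
\end{thm}

The last function $\lambda_k(K;A)$ depends on $K$ and $A$ only. Let $P$ be the stock price process, let $\psi_0=\psi(0,P(0))$, and let $\Lambda=\Lambda(\eps,\gamma)$ be the seller's indifference price, defined in \eqref{price} below. Our main result is as follows.

\begin{thm}\label{mainthm}
Assume {\rm(A1)} and {\rm(A2)}. If $\gamma/\eps\to\infty$ and $\gamma\,\eps^{3-2^{1-k}}\to0$, then
\begin{equation}\label{mainlimit}
\frac{\Lambda(\eps,\gamma)-\psi_0}{\eps^{2-q_k}\gamma^{q_k-1}}\ \longrightarrow\ \E\int_0^T\lambda_k\big(K(t,P(t));A(t,P(t))\big)\,dt .
\end{equation}
The limit is finite, and it is positive unless $g$ is constant.
\end{thm}

For delta-gamma hedging ($k=2$) the correction has order $\eps^{6/7}\gamma^{1/7}$, and for $k=3$ it has order $\eps^{14/15}\gamma^{1/15}$. The scaling $\gamma=\eps^{-2}$ of \cite{BS,H} is covered for every $k\ge2$. In that regime the limiting price therefore solves the \emph{linear} equation \eqref{BSeq}, and for $k=2$ the correction has order $\eps^{4/7}$.

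Section \ref{secEig} represents the eigenvalues by control problems. Section \ref{secProp} proves Theorem \ref{eigthm} and computes the eigenvalues for one stock when $K$ is a box. Section \ref{secConv} proves Theorem \ref{mainthm}. We use several known ideas: shadow prices that fluctuate within the spread \cite{Ku}, occupation measures for tracking problems \cite{CRT}, mollification of supersolutions \cite{Kr}, and the iterated square roots of Norris's lemma \cite{N}. We first describe the model and explain the theorem formally.

\medskip
\noindent{\bf The market model}. Let $W$ be the canonical $n$-dimensional Brownian motion under the Wiener measure $\PP$, with its augmented filtration. The interest rate is zero. With $\sigma_i$ the $i$th row of $\sigma$, the stock prices are $P(t)=p(t,W(t))$, where
\begin{equation}\label{ycoord}
p_i(t,y):=P_i(0)\exp\left(\sigma_i\cdot y-\tfrac12|\sigma_i|^2t\right).
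\end{equation}
All trades pass through the cash account. We use the admissible self-financing portfolios of Campi and Schachermayer \cite{CS}. Let $\mathcal A$ be the set of terminal cash positions $X$, bounded from below, that can be reached from zero endowment with all other positions closed at time $T$.

A \emph{price system} is a probability $\Q\sim\PP$ together with a $\Q$-local martingale $\tilde F$ such that
\begin{equation}\label{spread}
|\tilde F_i(t)-F_i(t,P(t))|\le\eps\mu_iF_i(t,P(t)),\qquad i=1,\dots,d .
\end{equation}
It is \emph{strict} if $\tilde F$ is a martingale and the inequalities are strict at all times. The frictionless prices form a strict system under $\PP$. The superreplication theorem \cite[Theorem 4.1]{CS}, in the form recorded in \cite[Section 2.1]{CO}, says that a random variable $X$ bounded from below satisfies
\begin{equation}\label{superrep}
X\in\mathcal A\iff \E_\Q X\le0\ \text{ for every strict price system}.
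\end{equation}
The seller has utility $-e^{-\gamma w}$. Since $\E X\le0$ on $\mathcal A$, he does not trade when he has no liability. His indifference price is therefore
\begin{equation}\label{price}
\Lambda:=\inf_{X\in\mathcal A}\frac1\gamma\log\E\,e^{\gamma(g(P(T))-X)}\ \ge\ \psi_0 .
\end{equation}
For a price system we write $\mathcal G=\E_\Q g(P(T))-\psi_0$, and $\mathcal E$ for the relative entropy of $\Q$ with respect to $\PP$. If $D$ is the density process of $\Q$, the pairs $(D,D\tilde F)$ form a convex set. On this set $\mathcal G$ is affine and $\mathcal E$ is convex. We need the following version of the usual entropy duality.

\begin{prop}\label{duality}
(i) On any filtered probability space with measure $\Q$, let $B$ be a Brownian motion, $\beta$ a bounded progressive process, $W=B+\int\beta\,dt$ and $P=p(t,W)$. Suppose a continuous martingale $\tilde F$ satisfies \eqref{spread} with $\eps$ replaced by a smaller constant. Then
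$$
\Lambda\ge\E_\Q g(P(T))-\frac1{2\gamma}\E_\Q\int_0^T|\beta|^2dt .
$$
(ii) There is a price system with $\mathcal G-\mathcal E/\gamma\ge(1-\eps)(\Lambda-\psi_0)$.
\end{prop}

\begin{proof}
$(i)$ Let $\PP'$ be the Girsanov measure under which $W$ is a Brownian motion, and let $D$ be the density process of $\Q$ with respect to $\PP'$. Project the $\PP'$-martingale $(D,D\tilde F)$ onto the filtration of $W$. The constraint is a closed convex cone depending only on $(t,W(t))$, so the projection is a strict price system. Hence $\E_\Q X\le0$ for $X\in\mathcal A$. Now use $\log\E_{\PP'}e^Y\ge\E_\Q Y-\frac12\E_\Q\int|\beta|^2dt$.

$(ii)$ For bounded $X$, the functional in \eqref{price} equals $\sup_{\Q\ll\PP}\{\E_\Q(g-X)-\mathcal E/\gamma\}$. The sublevel sets of entropy are convex and weakly compact in $L^1$. The minimax theorem \cite[Chapter 6]{AE} therefore gives $\Q\ll\PP$ such that $\Lambda\le\E_\Q(g-X)-\mathcal E/\gamma$ for all bounded $X\in\mathcal A$. These $X$ form a cone, so $\E_\Q X\le0$ for all of them. By \eqref{superrep} and separation, $d\Q/d\PP$ is an $L^1$ limit of densities $D^\nu(T)$ of strict systems.

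Let $\tau_j$ be the smaller of $T$ and the first time $|W|=j$. For each $j$, the variables $D^\nu\tilde F^\nu(\tau_j)$ are uniformly integrable in $\nu$. After taking convex combinations and a diagonal sequence, they converge in $L^1$ for every $j$. The limits define a local martingale $Y$ with $|Y_i-DF_i|\le\eps\mu_iDF_i$. The pair $(1-\eps)(D,Y)+\eps(1,F)$ is the required system.
\end{proof}

\noindent{\bf The small transaction cost limit}. The next three steps are formal and are not used in the proofs.

\medskip
\noindent{\bf Step 1.} Let $x_l$ be the Greek of order $l$ of the liability minus that of the hedge. Between trades, $dx_l\approx x_{l+1}\,dW$. The seller controls $x_1,\dots,x_k$, while $x_{k+1}\approx A$. The delta mismatch costs him $\frac12\gamma|x_1|^2$ per unit time.

\medskip
\noindent{\bf Step 2.} Keeping $x_l$ in a band of width $w_l$ costs about $\eps w_{l+1}^2/w_l$ per unit time, where $w_{k+1}=1$. If all these costs and $\gamma w_1^2$ equal $\eps N$, then $w_l=N^{1-2^{k+1-l}}$ and $N^{2^{k+1}-1}=\gamma/\eps$. Accordingly we set
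\begin{equation}\label{scales}
N:=(\gamma/\eps)^{1/(2^{k+1}-1)},\qquad M_l:=N^{2^{k-l}}\quad(1\le l\le k).
\end{equation}
The mismatch $x_l$ crosses its band in time $M_l^{-2}$. Note that
\begin{equation}\label{relations}
M_k=N,\qquad M_{l-1}=M_l^2,\qquad \gamma\eps N=\eps^2M_1^4 .
\end{equation}
The denominator in \eqref{mainlimit} is $\eps N$. The hypotheses of Theorem \ref{mainthm} say exactly that $N\to\infty$ and $\eps M_1\to0$.

\medskip
\noindent{\bf Step 3.} The $k$ time scales separate. On its own scale, $x_l$ has constant volatility $x_{l+1}$, and its running cost is the average loss of the faster levels. A trade changes several Greeks at once. So the marginal values $\rho_{>l}$ of the slower mismatches determine which marginal values $Du$ of $x_l$ are compatible with the spreads. This gives \eqref{cell}.

\begin{rem}\label{examples}
For any $n$ and $k$, the power options with payoffs $p^\alpha$, $2\le|\alpha|\le k$, satisfy (A1). Then (A2) holds for all $g\in C_c^\infty((0,\infty)^n)$, because $\psi$ is rapidly decreasing.

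For $n=1$ one can use $k-1$ calls with distinct strikes and a common maturity $T'>T$, and any bounded smooth $g$ with $g''$ compactly supported in $(0,\infty)$. Indeed, in the variable $y$ of \eqref{ycoord}, the gammas of the calls are multiples of $\exp(-(y-y_j)^2/2(T'-t))$ with distinct $y_j$. After division by $\exp(-y^2/2(T'-t))$, \eqref{theta} is equivalent to a Vandermonde system in exponentials. Its right side is rapidly decreasing, since the derivatives of $G_2\psi$ are $O(\exp(-(|y|-R)_+^2/2(T-t)))$ for some $R$.
\end{rem}

\begin{rem}
We do not treat payoffs with kinks, or the critical scaling $\gamma\asymp\eps^{-3+2^{1-k}}$, at which the shadow volatility changes by an amount of order one. The proof identifies the price by duality. It does not show that the band strategies of Step 2 are asymptotically optimal.
\end{rem}

\section{A hierarchy of eigenvalue problems}\label{secEig}

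In this section $K$ is fixed and $B$ is an $n$-dimensional Brownian motion. A linear map $Z:\R^n\to E_l$ is an $(l+1)$-linear form, and $\sym Z\in E_{l+1}$ is its symmetrization. The map $Z\mapsto\sym Z$ is onto, and $A\cdot Z=A\cdot\sym Z$ for $A\in E_{l+1}$.

\subsection{Control representation}

We define functions $L_l$ on $K_l\times E_l$, starting from $L_1(\rho,b)=\frac12|b|^2$.

\begin{defn}
A \emph{cycle} over $\rho_{>l}\in K_{l+1}$ is a process $d\rho_l=Z\,dB+b\,dt$ on $[0,H]$, where $H$ is a positive integer, with the following properties. The controls $Z,b$ are bounded and progressive for the filtration of $B$; the process stays in a fixed compact subset of $\Omega(\rho_{>l})$; and $\rho_l(H)=\rho_l(0)$ is deterministic. Its \emph{yield} and \emph{cost} are
$$
\frac1H\,\E\int_0^H\sym Z\,dt\qquad\text{and}\qquad\frac1H\,\E\int_0^HL_l(\rho_l,\rho_{>l},b)\,dt .
$$
For $b'\in E_{l+1}$, $L_{l+1}(\rho_{>l},b')$ is the infimum of the costs of cycles with yield $-b'$.
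\end{defn}

Repeating a cycle with new Brownian increments changes neither its yield nor its cost.

\begin{lem}\label{Llemma}
For $1\le l\le k+1$, $L_l$ is finite, nonnegative, jointly convex and continuous. Also $L_l(\cdot,0)=0$, and $L_l(\cdot,b)\ge|b|^2/C-C$ for a constant $C$ depending on $K$.
\end{lem}

\begin{proof}
Assume the assertions for $L_l$. Constant cycles give $L_{l+1}(\cdot,0)=0$. Any two cycles may be repeated until their periods agree. Since $K_l$ is convex, a convex combination of them is then a cycle over the corresponding combination of base points. The yield is linear and the cost is convex, so $L_{l+1}$ is jointly convex.

Given $\zeta:\R^n\to E_l$, use $(Z,b)=(\zeta,0)$ until time $1$ or until $\rho_l$ leaves a small ball. Wait until time $1$, and return along a segment during $[1,2]$. The yield is a positive multiple of $\sym\zeta$. Running this cycle $j$ times faster, $j$ times in succession, multiplies the yield by $\sqrt j$ and leaves the cost finite. By convexity, $L_{l+1}$ is finite everywhere, and so it is continuous.

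Finally, It\^o's formula for $|\rho_l|^2$ gives $\E\int_0^H|Z|^2dt\le C\,\E\int_0^H|b|\,dt$ for every cycle. Hence $|\text{yield}|^2\le C(1+\text{cost})$.
\end{proof}

For the rest of this section we define $\lambda_l$ by
\begin{equation}\label{conj}
\lambda_l(\rho_{>l},A)=\sup_{b\in E_{l+1}}\{-A\cdot b-L_{l+1}(\rho_{>l},b)\},\qquad 0\le l\le k .
\end{equation}
For $l\ge1$ this is the supremum of $A\cdot\text{yield}-\text{cost}$ over cycles. By Lemma \ref{Llemma} it is finite, nonnegative, convex in $A$ and concave in $\rho_{>l}$. It is therefore continuous \cite[Theorem 35.1]{R}. We show next that it agrees with \eqref{minmax}.

\subsection{Smooth supersolutions}

\begin{prop}\label{supersol}
Fix $1\le l\le k$, $\rho_{>l}\in K_{l+1}$, $A\in E_{l+1}$, a compact set $\Omega'\subset\Omega$ and $\eta>0$. There is a smooth convex function $v$ on $E_l$ such that
\begin{equation}\label{superineq}
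A\cdot Z-L_l(\rho_l,\rho_{>l},b)\le\lambda_l(\rho_{>l},A)+\eta+b\cdot Dv(\rho_l)+\tfrac12\tr(Z^tD^2v(\rho_l)Z)
\end{equation}
for all $\rho_l\in\Omega'$ and all $Z,b$.
\end{prop}

\begin{proof}
1. We drop the index $l$ and the parameter $\rho_{>l}$. Choose a compact convex set $\Omega''\subset\Omega$ containing $\Omega'$ in its interior. For $\delta>0$, let
$$
w(\rho):=\sup\,\E\int_0^\infty e^{-\delta t}\big(A\cdot Z-L(\rho(t),b)\big)dt ,
$$
the supremum being over bounded controls that keep $\rho(\cdot)$ in $\Omega''$, with $\rho(0)=\rho$. Stop such a control at time $t$, wait until the next integer, and return to $\rho$ along a segment in unit time. This produces a cycle, so
$$
\E\int_0^t(A\cdot Z-L)\,ds\le\lambda(t+2)+C,
$$
with $C$ depending on $\Omega''$. Integration by parts gives $0\le\delta w\le\lambda+(2\lambda+C)\delta$. Fix $\delta$ so that $\delta w\le\lambda+\eta/2$. The function $w$ is concave, and thus locally Lipschitz in the interior of $\Omega''$.

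2. Fix constant controls $Z,b$. Let $\tau$ be the smaller of $h>0$ and the first time $|ZB(t)+bt|$ reaches a small fixed radius. For $\rho$ near $\Omega'$ and $\rho(t)=\rho+ZB(t)+bt$, we have
\begin{equation}\label{dpp}
w(\rho)\ge\E\Big[\int_0^\tau e^{-\delta t}\big(A\cdot Z-L(\rho(t),b)\big)dt+e^{-\delta\tau}w(\rho(\tau))\Big].
\end{equation}
To see this, triangulate a neighborhood of the range of $\rho(\tau)$, and choose a nearly optimal control for each vertex. After $\tau$, use the convex combination of these controls given by the barycentric coordinates of $\rho(\tau)$. Then refine the triangulation.

3. Extend $-w$ from a compact convex neighborhood of $\Omega'$ to a Lipschitz convex function on $E_l$, and let $v$ be a mollification of the extension. The time $\tau$ does not depend on $\rho$, so we may mollify \eqref{dpp} in $\rho$. Apply It\^o's formula, divide by $h$ and let $h\to0$. This gives \eqref{superineq}, with $\eta/2$ in place of $\eta$ and with $L$ mollified in $\rho$.

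The bound on $|Dv|$ does not depend on the mollifier. By Lemma \ref{Llemma} there is an $R$ such that $L(\rho,b)+b\cdot Dv\ge0$ for $|b|\ge R$. For these $b$, \eqref{superineq} follows from the case $b=0$. For $|b|\le R$, a fine enough mollification changes $L$ by less than $\eta/2$.
\end{proof}

\begin{cor}\label{same}
The functions \eqref{conj} satisfy \eqref{minmax}, and $\lambda_0(\rho,x)=\frac12|x|^2$.
\end{cor}

\begin{proof}
The formula for $\lambda_0$ is clear. If $D^2v>0$, the expression in braces in \eqref{minmax} equals
$$
\sup_{Z,b}\big\{A\cdot Z-L_l(\rho_l,\rho_{>l},b)-b\cdot Dv-\tfrac12\tr(Z^tD^2vZ)\big\}.
$$
The last two terms have mean zero over any cycle, by It\^o's formula. So the right side of \eqref{minmax} is at least \eqref{conj}. For the opposite inequality, add a small multiple of $|\rho_l|^2$ to the function in Proposition \ref{supersol} and use the continuity of $\lambda_{l-1}$.
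\end{proof}

\section{Properties of the eigenvalue functions}\label{secProp}

\begin{proof}[Proof of Theorem \ref{eigthm}]
Finiteness, continuity, concavity and convexity were shown after \eqref{conj}. If $K\subset K'$, each cycle for $K$ is a cycle for $K'$, and by induction its cost does not increase. So $L_l$ is nonincreasing and $\lambda_l$ is nondecreasing in $K$.

Identity \eqref{scaling} holds for $l=0$. Assume it for $l-1$ and put $q=q_{l-1}$, so that $q_l=2q/(q+1)$. In \eqref{minmax}, replace $(K,\rho_{>l},A)$ by $(sK,s\rho_{>l},aA)$ and $v$ by $s\kappa v(\cdot/s)$. The two terms are multiplied by $a^2s/\kappa$ and $s^{2-q}\kappa^q$. If $\kappa^{q+1}=a^2s^{q-1}$, both factors equal $s^{2-q_l}a^{q_l}$. This proves \eqref{scaling}.

By conjugation, the finite function $L_{l+1}$ is homogeneous in $b$ of degree $2^{l+1}>1$. Taking $b=-sA$ with small $s$ in \eqref{conj} shows that $\lambda_l>0$ for $A\ne0$.
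\end{proof}

\begin{cor}\label{contcor}
For $K=K(t,p)$, the functions $L_l$ and $\lambda_l$ are jointly continuous in $(t,p)$ and their other arguments.
\end{cor}

\begin{proof}
For $s>1$ and $(t',p')$ near $(t,p)$, we have $s^{-1}K(t,p)\subset K(t',p')\subset sK(t,p)$. Use monotonicity in $K$, the scaling \eqref{scaling} and its conjugate form, and continuity for fixed $K$.
\end{proof}

\begin{prop}\label{box}
Let $n=1$ and $K=\prod_{l=1}^k(-\kappa_l,\kappa_l)$. Then $\lambda_l=c_l|A|^{q_l}$, where
$$
c_0=\tfrac12,\qquad c_l=c_{l-1}^{1-q_l/2}\left(\kappa_l/q_l\right)^{q_l/2}.
$$
\end{prop}

\begin{proof}
Assume the formula for $l-1$ and let $A\ne0$. The expression in braces in \eqref{minmax} is at most $\lambda$ on $[-\kappa,\kappa]$ precisely when $(\lambda-\lambda_{l-1}(v'))v''\ge A^2/2$ there. Integration shows that this requires $\int_\R(\lambda-\lambda_{l-1}(x))^+dx\ge\kappa A^2$. If the last inequality is strict, we obtain such a $v$ by solving $(\lambda-\lambda_{l-1}(v'))v''=A^2/2$ with $v'(0)=0$. Hence $\lambda_l$ is determined by
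$$
\int_\R\big(\lambda_l(A)-\lambda_{l-1}(x)\big)^+dx=\kappa_lA^2 .
$$
Evaluating the integral gives the recursion.
\end{proof}

\begin{rem}
Consider one stock with $\sigma>0$ and one option $f$. Then $A=\sigma^3p^3f_{pp}\,\partial_p(\psi_{pp}/f_{pp})$. The parallelogram $K$ lies between two boxes, with $\kappa_1=\mu_1/\sigma$ and
$$
\kappa_2^\pm=\frac{(\mu_2f\pm\mu_1p|f_p|)^+}{\sigma^2p^2|f_{pp}|}.
$$
So the coefficient $\lambda_2$ of $\eps^{6/7}\gamma^{1/7}$ lies between the two numbers
$$
\left(3^2\,7^4/2^{17}\right)^{1/7}\kappa_1^{2/7}(\kappa_2^\pm)^{4/7}|A|^{8/7}.
$$
Their ratio tends to $1$ as $\mu_1/\mu_2\to0$, that is, when the stock is much cheaper to trade than the option.
\end{rem}

\section{Convergence}\label{secConv}

We now regard all functions as functions of $(t,y)$ through \eqref{ycoord}, and write $\partial_i=\partial_{y_i}$. Equation \eqref{BSeq} becomes $\psi_t+\frac12\Delta\psi=0$. The chain rule gives $G_1=D_y$ and
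\begin{equation}\label{shift}
\partial_iG_jh=G_{j+1}h(e_i,\cdot)+\ell_{ij}G_jh
\end{equation}
for constant linear maps $\ell_{ij}$. Differentiating \eqref{theta} then gives
\begin{equation}\label{dtheta}
\partial_i\theta\cdot G_jf=0\quad(2\le j<k),\qquad\partial_i\theta\cdot G_kf=A(e_i,\cdot).
\end{equation}
Throughout, $N\to\infty$ and $\eps M_1\to0$. Constants do not depend on $\eps$, $\gamma$ or the price system. The norms $\|\cdot\|$ and $\|\cdot\|_1$ are those of $L^2$ and $L^1$ for $dt\otimes\Q$.

\subsection{Basic estimates}

Consider a price system of finite entropy. Under $\Q$ we have $dW=dB+\beta\,dt$, where $B$ is a Brownian motion and $\mathcal E=\frac12\|\beta\|^2$. Moreover $\tilde F$ is a stochastic integral with respect to $B$. We introduce coordinates for it.

Define $S$ by requiring that $p(t,S(t))$ be the vector of the first $n$ components of $\tilde F$. Let $\tilde f$ be the vector of the remaining components. Define $\rho=(\rho_1,\dots,\rho_k)$ by
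\begin{equation}\label{coords}
\rho_1:=\frac{S-W}{\eps},\qquad \xi:=\frac{\tilde f-f(t,S)}{\eps}=\sum_{l=2}^kG_lf(t,S)\cdot\rho_l ,
\end{equation}
and write $d\rho_l=Z_l\,dB+b_l\,dt$. The process $\rho_1$ is bounded, and $|\xi|\le Ce^{C|S|}$. While $S$ is in a compact set, $\rho$ is bounded and
\begin{equation}\label{inK}
\frac{\tilde F-F(t,W)}{\eps}=\sum_{l=1}^kG_lF(t,S)\cdot\rho_l+O(\eps).
\end{equation}
Thus \eqref{spread} says that $\rho\in\overline{K(t,S)}$, up to an error $O(\eps)$.

Put $J=\sym Z_1+\frac\eps2Z_1Z_1^t$, so that $d\langle S\rangle=(I+2\eps J)dt$. Define the linear map $\mathcal M$ by $(\sigma\mathcal MJ)_i=\sigma_i\cdot J\sigma_i$. That $p(t,S)$ is a local martingale means
\begin{equation}\label{Sdyn}
dS=(I+\eps Z_1)\,dB-\eps\mathcal MJ\,dt,\qquad b_1=-\beta/\eps-\mathcal MJ .
\end{equation}
Consequently, for smooth $h$, the drift of $h(t,S)$ is $h_t+\frac12\Delta h+\eps\,G_2h\cdot J$. In particular, the drift of $\xi$ is $-G_2f\cdot J$.

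For an option portfolio $\vartheta(t,y)$, let $r^\vartheta=\vartheta(t,S)\cdot\xi$ and let $Z^\vartheta$ be its volatility. Suppose $\vartheta$ and its derivatives are $O(e^{-M|y|})$ for a large fixed $M$. Then $r^\vartheta$ is bounded. The product rule and the identity
$$
\partial_i\vartheta\cdot d\langle\xi,S_i\rangle=d\langle r^{\partial_i\vartheta},S_i\rangle-\sum_j(\partial_i\partial_j\vartheta\cdot\xi)\,d\langle S_j,S_i\rangle
$$
show that its drift is
\begin{equation}\label{star}
-(\vartheta\cdot G_2f)\cdot J+\sum_{i=1}^nZ^{\partial_i\vartheta}\cdot(e_i+\eps Z_1^te_i)+O(1+\eps|J|).
\end{equation}

\begin{lem}\label{chain}
(i) While $S$ is in a compact set, for $2\le l\le k$,
\begin{equation}\label{drift}
|b_l+\sym Z_{l-1}|\le C\eps|Z_1||Z_{l-1}|+C(1+\eps|Z_1|)(1+\eps|Z_1|+|Z_l|+|Z_k|),
\end{equation}
and
\begin{equation}\label{AZ}
\sum_iZ^{\partial_i\theta}\cdot e_i=A(t,S)\cdot Z_k+O(1+\eps|Z_1|).
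\end{equation}
(ii) If $\tau\le T$ is a stopping time and $Z_1$, $Z^{\partial_i\theta}$ are square integrable up to $\tau$, then
\begin{equation}\label{gain}
\E_\Q\psi(\tau,W(\tau))-\psi_0=\eps\,\E_\Q\int_0^\tau\Big[\sum_iZ^{\partial_i\theta}\cdot(e_i+\eps Z_1^te_i)+O(1+\eps|J|)\Big]dt+O(\eps).
\end{equation}
\end{lem}

\begin{proof}
$(i)$ Write $\rho_l=\vartheta\xi$, where the matrix $\vartheta(t,y)$ satisfies $\vartheta G_jf=\delta_{jl}\,\mathrm{Id}$ for $2\le j\le k$. After a cutoff, \eqref{star} applies to its rows. By \eqref{shift},
$$
(\partial_i\vartheta)\xi=-\sum_{j=2}^k\vartheta(\partial_iG_jf)\rho_j=-\mathbf 1_{l\ge3}\sym(e_i\otimes\rho_{l-1})+\text{a smooth linear function of }(\rho_l,\rho_k).
$$
The first term in \eqref{star} is $-J$ for $l=2$ and vanishes for $l\ge3$. This gives \eqref{drift}. By \eqref{dtheta}, $r^{\partial_i\theta}=A(e_i,\cdot)\cdot\rho_k$, which gives \eqref{AZ}.

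$(ii)$ The process $\psi(t,S)+\eps r^\theta$ is bounded and is within $C\eps$ of $\psi(t,W)$. As $\theta\cdot G_2f=G_2\psi$, the terms $\pm\eps G_2\psi\cdot J$ in its drift cancel. What remains is the integrand in \eqref{gain}, multiplied by $\eps$.
\end{proof}

\begin{lem}\label{apriori}
For small $\eps$, every price system with $\mathcal G\ge\mathcal E/\gamma$ satisfies
$$
\|\beta\|\le C\eps M_1^2,\qquad\|Z_1\|+\|J\|_1\le CM_1,\qquad\|Z^{\partial_i\theta}\|\le CN,\qquad\mathcal G\le C\eps N .
$$
Also $\|\mathbf 1_{|S|\le R}Z_l\|\le C_RM_l$ for all $R$ and $l$.
\end{lem}

\begin{proof}
1. First take any price system with $\mathcal E\le\eps^{-2}$. Set $a_1=(1+\sqrt{\mathcal E}/\eps)^{1/2}\le C/\eps$ and $a_l=a_{l-1}^{1/2}$. We repeatedly use the following consequence of It\^o's formula for the square: a bounded It\^o process satisfies
\begin{equation}\label{square}
\|\text{volatility}\|^2\le C(1+\|\text{drift}\|_1).
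\end{equation}
Whenever we absorb a term, we first stop the process so that the norms are finite. By \eqref{Sdyn}, $\|Z_1\|^2\le C(a_1^2+\|Z_1\|+\eps\|Z_1\|^2)$. Hence $\|Z_1\|+\|J\|_1\le Ca_1$, and $\eps\|Z_1\|\le C$.

2. For $l\ge2$, let $\mathcal N_l$ be the set of rapidly decreasing $\vartheta$ such that $\vartheta\cdot G_jf=0$ for $2\le j<l$. We claim that
\begin{equation}\label{norris}
\|Z^\vartheta\|\le C_\vartheta\,a_l\qquad\text{for }\vartheta\in\mathcal N_l .
\end{equation}
Let $\omega=\exp(-M\sqrt{1+|y|^2})$ and first take $\vartheta=\omega e_j$. Then $r^{\partial_i\vartheta}=(\partial_i\omega/\omega)r^\vartheta$, so $|Z^{\partial_i\vartheta}|\le C(|Z^\vartheta|+1+\eps|Z_1|)$. Now \eqref{star} and \eqref{square} give $\|Z^\vartheta\|^2\le C(a_1+\|Z^\vartheta\|)$, and thus $\|Z^\vartheta\|\le Ca_2$. Each element of $\mathcal N_2$ is a combination of the $\omega e_j$ whose coefficients are bounded with their derivatives. This proves \eqref{norris} for $l=2$.

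If $l\ge3$ and $\vartheta\in\mathcal N_l$, then $\partial_i\vartheta\in\mathcal N_{l-1}$ by \eqref{shift}, and the first term in \eqref{star} vanishes. So $\|Z^\vartheta\|^2\le Ca_{l-1}$, and the claim follows by induction.

By \eqref{dtheta}, $\partial_i\theta\in\mathcal N_k$. Therefore \eqref{gain} yields
\begin{equation}\label{Gbound}
\mathcal G\le C\eps a_k\le C\eps^{1-2^{1-k}} .
\end{equation}

3. Suppose $\mathcal G\ge\mathcal E/\gamma$ and $\mathcal E>\eps^{-2}$. Mix the system with the frictionless one, giving it the weight $\eps^{-2}/\mathcal E$. The mixture has entropy at most $\eps^{-2}$. So \eqref{Gbound} gives $\mathcal G\le C\eps^{3-2^{1-k}}\mathcal E$. This is less than $\mathcal E/\gamma$ for small $\eps$, a contradiction.

Thus $\mathcal E\le\eps^{-2}$, and $\eps^2(a_1^2-1)^2/\gamma\le C\eps a_1^{2^{1-k}}$. It follows that $a_1\le CM_1$, and then $a_l\le CM_l$. Finally, on $\{|S|\le R\}$ each component of $\rho_l$, $l\ge2$, equals $r^\vartheta$ for a compactly supported $\vartheta\in\mathcal N_l$.
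\end{proof}

Write $\lambda(t,y)=\lambda_k(K(t,y);A(t,y))$ and $I=\E\int_0^T\lambda(t,W(t))dt\in[0,\infty]$.

\subsection{The upper bound}

\begin{prop}\label{upper}
$\limsup\,(\Lambda-\psi_0)/(\eps N)\le I$.
\end{prop}

\begin{proof}
1. Take a sequence along which the upper limit is attained, and the price systems of Proposition \ref{duality}$(ii)$. Lemma \ref{apriori} applies to them. Let $\mm^\eps$ be the image of $dt\otimes\Q$ under $(t,S,\rho)$. For a process $\zeta$, let $\zeta\mm^\eps$ be the image of $\zeta\,dt\otimes\Q$.

By \eqref{Sdyn}, $\E_\Q\sup_t|S-B|\le C\eps M_1\to0$. So along a subsequence $\mm^\eps$ converges weakly to a measure $\mm$. The $(t,y)$-marginal of $\mm$ is the occupation measure of Brownian motion. By \eqref{inK}, $\mm$ is carried by $\{\rho\in\overline{K(t,y)}\}$.

By the $L^2$ bounds and the Riesz representation theorem, we may also assume
$$
M_l^{-1}Z_l\,\mm^\eps\to z_l\,\mm,\qquad-(\eps M_1^2)^{-1}\beta\,\mm^\eps\to\hat b_1\,\mm
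$$
against continuous functions of compact support. Here $z_l$ and $\hat b_1$ are locally square integrable. Integrals of nonnegative quadratic forms with continuous coefficients are lower semicontinuous under this convergence.

Put $\hat b_{l+1}=-\sym z_l$ for $1\le l\le k$. The right side of \eqref{drift} is locally $o(M_{l-1})$ in $L^1$. So \eqref{relations}, \eqref{Sdyn} and \eqref{drift} give
$$
M_l^{-2}b_l\,\mm^\eps\to\hat b_l\,\mm,\qquad1\le l\le k .
$$

2. Let $v$ be smooth and convex on $E_l$, and let $\chi\ge0$ be smooth with compact support. Apply It\^o's formula to $\chi(t,S,\rho_{>l})v(\rho_l)$, take expectations and divide by $M_l^2$. The boundary terms tend to zero. For $j>l$, the drift and the squared volatility of $\rho_j$ are locally $O(M_l)$ in $L^1$, and those of $S$ are $O(1)$. So every term containing a derivative of $\chi$ is $O(M_l^{3/2})$ before the division. We obtain
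$$
\int\chi\Big(\hat b_l\cdot Dv+\tfrac12\tr(z_l^tD^2v\,z_l)\Big)d\mm\le0 .
$$
Let $\mathbf E_l$ denote conditional expectation under $\mm/T$ given $(t,y,\rho_{>l})$, computed with regular conditional laws; $\mathbf E_0$ is the identity. Using a countable family of convex functions that is dense in $C^2_{\rm loc}$, we find that almost everywhere, for all smooth convex $v$ simultaneously,
\begin{equation}\label{stationary}
\mathbf E_l\Big[\hat b_l\cdot Dv+\tfrac12\tr(z_l^tD^2v\,z_l)\Big]\le0 .
\end{equation}

3. Fix $s>1$ and a typical $(t,y)$. Let $L_l,\lambda_l$ be the functions belonging to $sK(t,y)$. Given $\rho_{>l}$, the variable $\rho_l$ lies in a compact subset of the slice of $sK(t,y)$. For arbitrary $A'\in E_{l+1}$, use \eqref{superineq} with $Z=z_l$ and $b=\mathbf E_{l-1}\hat b_l$. Take $\mathbf E_l$, use \eqref{stationary} and let $\eta\to0$. This gives
$$
-A'\cdot\mathbf E_l\hat b_{l+1}-\lambda_l(\rho_{>l},A')\le\mathbf E_l\,L_l(\rho_l,\rho_{>l},\mathbf E_{l-1}\hat b_l).
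$$
The supremum of the left side over $A'$ is $L_{l+1}(\rho_{>l},\mathbf E_l\hat b_{l+1})$. Iterating from $l=1$ to $l=k$, we get $\frac12\mathbf E_k|\hat b_1|^2\ge L_{k+1}(\mathbf E_k\hat b_{k+1})$. By \eqref{conj} and \eqref{scaling},
\begin{equation}\label{pointwise}
\mathbf E_k\Big[A\cdot z_k-\tfrac12|\hat b_1|^2\Big]\le s^{2-q_k}\lambda(t,y).
\end{equation}

4. Let $\chi(y)$ be a cutoff function with $0\le\chi\le1$. In \eqref{gain} with $\tau=T$, the terms involving $\eps Z_1$ contribute $o(\eps N)$. Split the remaining integral using $\chi(S)$ and $1-\chi(S)$. Apply \eqref{AZ} to the first part and the Cauchy-Schwarz inequality to the second. By \eqref{relations}, $\mathcal E/(\gamma\eps N)=\frac12\|\beta/(\eps M_1^2)\|^2$. Hence
$$
\limsup\frac{\mathcal G-\mathcal E/\gamma}{\eps N}\le\int\chi\Big(A\cdot z_k-\tfrac12|\hat b_1|^2\Big)d\mm+C\Big(\int(1-\chi)^2d\mm\Big)^{1/2}.
$$
The first term is at most $s^{2-q_k}I$ by \eqref{pointwise}. Let $\chi\uparrow1$ and $s\downarrow1$.
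\end{proof}

\subsection{The lower bound}

We build a price system by running cycles on $k$ time scales at once. Each level supplies the drift requested by the next slower level. Let
$$
\mathcal U_l:=\{(t,y,\rho_l,\dots,\rho_k):(\rho_l,\dots,\rho_k)\in K_l(t,y)\},\qquad\mathcal U_{k+1}:=[0,T]\times\R^n .
$$
These sets are relatively open, and $L_l$ is continuous on $\mathcal U_l\times E_l$ by Corollary \ref{contcor}. The slices are convex. So a partition of unity gives a continuous map $o_l:\mathcal U_{l+1}\to E_l$ with $(u,o_l(u))\in\mathcal U_l$ and $o_l(0)=0$.

\begin{lem}\label{library}
Let $\mathcal X\subset\mathcal U_{l+1}\times E_{l+1}$ be compact and $\eta>0$. There are an integer $H$, a number $r>0$, a compact set $\mathcal C\subset\mathcal U_l$, finitely many bounded controls $(\bar Z,\bar b)$ on $[0,H]$, and a Borel rule assigning one of them to each $(u,q)\in\mathcal X$, with the following properties. The path
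$$
\bar\rho(s)=o_l(u)+\int_0^s\bar Z\,dB+\int_0^s\bar b\,ds'
$$
is a cycle, and:

(a) its yield is within $\eta$ of $-q$;

(b) every point within $r$ of $(u,\bar\rho(s))$, with time coordinate in $[0,T]$, lies in $\mathcal C$;

(c) $\displaystyle\frac1H\,\E\int_0^H\sup L_l(u',b')\,ds\le L_{l+1}(u,q)+\eta$, the supremum being over such points $u'$ and over $|b'-\bar b(s)|\le r$.
\end{lem}

\begin{proof}
For a single $(u,q)$, take a nearly optimal cycle. Repeat it many times, and join it to $o_l(u)$ by a segment at each end. Then (a) and (c) hold with $\eta/2$ for some $r>0$. By continuity, the same controls serve in a neighborhood of $(u,q)$, with a smaller $r$. Take a finite subcover, and repeat the cycles until their periods agree.
\end{proof}

\begin{prop}\label{lower}
$\liminf\,(\Lambda-\psi_0)/(\eps N)\ge I$.
\end{prop}

\begin{proof}
1. \emph{Choice of constants.} Fix $R>1$ and $\eta>0$. Let $q(t,y)$ be a Borel maximizer in \eqref{conj} for $\lambda_k(K(t,y);A(t,y))$. It is bounded on $\{|y|\le R\}$. Let $\mathcal X_k$ be the product of $[0,T]\times\{|y|\le R\}$ and a closed ball containing these values, and put $\eta_k=\eta$.

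For $l=k,\dots,1$ in turn, apply Lemma \ref{library} to $(\mathcal X_l,\eta_l)$, obtaining $H_l,r_l,\mathcal C_l$ and the controls. Decrease $r_l$ so that, on $\mathcal X_l$, $L_{l+1}(u,q)$ changes by at most $\eta$ when $u$ moves by $r_l$. If $l\ge2$, then set
$$
\mathcal X_{l-1}:=\mathcal C_l\times\{|q|\le\sup|\bar b|+r_l\},\qquad\eta_{l-1}:=\min\{\eta,\ r_l/(20H_l)\}.
$$
None of these choices depends on $\eps$ or $\gamma$.

2. \emph{The construction.} Let $B$ be a Brownian motion under $\Q$. Bounded controls $Z_1,\dots,Z_k,b_1$ determine a system as follows. Start from $S=0$ and $\rho=0$. Define $\rho_1$ by $d\rho_1=Z_1dB+b_1dt$, define $S$ and $\beta$ by \eqref{Sdyn}, and put $W=S-\eps\rho_1$. Let $\tilde f$ be the stochastic integral whose integrand makes $Z_l$ the volatility of $\rho_l$ in \eqref{coords}, for $l\ge2$. This is a linear stochastic equation for $\tilde f$, with bounded coefficients while $|S|\le R$. Lemma \ref{chain} applies to the resulting processes.

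Put $u_l=(t,S,\rho_{>l})$ for $0\le l\le k$. For each $l\ge1$, divide time into \emph{$l$-blocks} of length $h_l=H_l/M_l^2$. We shall define a reference drift $b_l^*$ at each level. At the start $t_0$ of an $l$-block, the state is $u=u_l(t_0)$, and the \emph{request} $q$ is defined as follows. If $l=k$, then $q=q(u)$. If $l<k$, then $q$ is the average of $b_{l+1}^*$ over the preceding $l$-block, and $q=0$ on the first block.

Run the cycle assigned to $(u,q)$ in the time $s=M_l^2(t-t_0)$, driven by the Brownian motion $M_l(B(t)-B(t_0))$. With $e=\rho_l(t_0)-o_l(u)$, set on this block
$$
Z_l:=M_l\bar Z(s),\qquad b_l^*:=\bar b(s)-e/H_l,\qquad\rho_l^*:=\bar\rho(s)+(1-s/H_l)e .
$$
Thus $d\rho_l^*=Z_l\,dB+M_l^2b_l^*\,dt$ on the block. This path starts at $\rho_l(t_0)$ and ends at $o_l(u)$. Finally let $b_1:=M_1^2b_1^*$, so that $\rho_1=\rho_1^*$.

We stop at the first time $\tau$ at which $t=T$, or $|S|=R$, or there is a \emph{failure}. A failure means that, on the current block of some level $l$, one of
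\begin{equation}\label{fail}
|\rho_l-\rho_l^*|,\qquad|u_l-u_l(t_0)|,\qquad|o_l(u_l)-o_l(u_l(t_0))|
\end{equation}
reaches $r_l/5$. Before $\tau$ we have $|e|\le2r_l/5$ at each block start. So $u_{l-1}$ is within $r_l$ of $(u,\bar\rho(s))$, and $u_{l-1}\in\mathcal C_l$ by (b). In particular $(u,q)\in\mathcal X_l$ at each block start, and the construction is well defined.

Since $u_0\in\mathcal C_1$, \eqref{inK} shows that for small $\eps$ the constraint \eqref{spread} holds with a fixed relative margin on $[0,\tau]$. After $\tau$, put $\beta=0$ and keep the ratios $\tilde F_i/F_i(t,W)$ constant. Then $\tilde F$ is a martingale, and Proposition \ref{duality}$(i)$ applies.

3. \emph{Failures are unlikely.} Before $\tau$ we have $|Z_l|\le CM_l$. So \eqref{drift} gives, uniformly,
\begin{equation}\label{unifdrift}
b_l=-\sym Z_{l-1}+o(M_l^2),\qquad2\le l\le k .
\end{equation}
The drift and the squared volatility of $u_l$ are therefore $O(M_l)$, while an $l$-block has length $O(M_l^{-2})$. The maps $o_l$ are uniformly continuous on compact sets. By the exponential martingale inequality, either of the last two quantities in \eqref{fail} reaches $r_l/5$ on a given block with probability at most $Ce^{-M_l/C}$.

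For $l\ge2$, \eqref{unifdrift} and $M_{l-1}=M_l^2$ give
$$
\rho_l(t)-\rho_l^*(t)=-M_l^2\int_{t_0}^t\big(M_{l-1}^{-1}\sym Z_{l-1}+b_l^*\big)dt'+o(1).
$$
Split the integral into $(l-1)$-blocks. There are $O(M_l^2)$ of them, and each contributes $O(M_l^{-2})$. We may discard the two incomplete ones. We may also replace $b_l^*$ on each block by that block's request, because this only shifts the sum by one block.

By (a), the conditional means of the resulting terms add up to at most $H_l\eta_{l-1}\le r_l/20$ in norm. Here a cycle interrupted by $\tau$ is regarded as run to its end. The centered terms are martingale differences. By Azuma's inequality, their partial sums exceed $r_l/20$ with probability at most $Ce^{-M_l^2/C}$.

The total number of blocks is $O(M_1^2)$, a fixed power of $N$. Hence the probability of a failure tends to $0$.

4. \emph{The entropy.} Let
$$
\mathcal J_l:=\E_\Q\int_0^\tau L_l(u_{l-1},b_l^*)\,dt .
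$$
By \eqref{Sdyn}, $\beta=-\eps M_1^2(b_1^*+o(1))$ before $\tau$. So \eqref{relations} gives $\|\beta\|^2/(2\gamma)=\eps N(\mathcal J_1+o(1))$. Since $L_l\ge0$, (c) yields
\begin{equation}\label{Jl}
\mathcal J_l\le\E_\Q\sum h_l\big(L_{l+1}(u,q)+\eta\big),
\end{equation}
where the sum is over the $l$-blocks starting before $\tau$. For $l<k$, Jensen's inequality and the choice of $r_l$ bound $L_{l+1}(u,q)$ by $\eta$ plus the average of $L_{l+1}(u_l,b_{l+1}^*)$ over the preceding block. On the first block, $L_{l+1}(u,0)=0$. Thus $\mathcal J_l\le\mathcal J_{l+1}+2\eta(T+1)$ for small $\eps$. Using \eqref{Jl} once more with $l=k$, we obtain
$$
\frac{\|\beta\|^2}{2\gamma\eps N}\le\E_\Q\sum h_kL_{k+1}(u,q(u))+2k\eta(T+1)+o(1).
$$

5. \emph{The payoff.} As $\beta=0$ after $\tau$, $\E_\Q g(P(T))=\E_\Q\psi(\tau,W(\tau))$. We use \eqref{gain} and \eqref{AZ}, freeze $A$ at the start of each $k$-block, and apply (a). This gives
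$$
\frac{\E_\Q g(P(T))-\psi_0}{\eps N}=\E_\Q\int_0^\tau A\cdot\frac{Z_k}{N}\,dt+o(1)\ge\E_\Q\sum h_k\big(-A(u)\cdot q(u)\big)-C_R\eta+o(1),
$$
where $C_R$ does not depend on $\eta$. By Proposition \ref{duality}$(i)$, step 4 and the choice of $q(u)$,
$$
\frac{\Lambda-\psi_0}{\eps N}\ge\E_\Q\sum h_k\lambda(u)-C_R\eta+o(1).
$$
We have $\sup_{t\le\tau}|S-B|\to0$ in probability, and $\lambda$ is continuous and nonnegative. By step 3, the lower limit of the expected sum is at least $\E\int_0^{T\wedge\tau'}\lambda(t,B(t))dt$, where $\tau'$ is the first time $|B|=R-1$. Let $\eta\to0$ and then $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Propositions \ref{upper} and \ref{lower} give \eqref{mainlimit}. By Proposition \ref{duality}$(ii)$ and Lemma \ref{apriori}, $\Lambda-\psi_0\le C\eps N$. So $I$ is finite.

If $I=0$, then $A\equiv0$, by Theorem \ref{eigthm} and continuity. Then \eqref{dtheta} and (A1) show that $\theta$ does not depend on $y$. Being rapidly decreasing, it vanishes. Hence $G_2\psi=0$, so $g$ is affine. Since $g$ is bounded, it is constant.
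\end{proof}

\end{document}
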